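\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\def\IN{{\mathbb{N}}}
\def\In{\subseteq}
\def\prefix{\sqsubseteq}
\def\mto{\rightrightarrows}
\def\TO{\Longrightarrow}
\def\RCA{\mathsf{RCA}_0}
\def\WKL{\mathsf{WKL}}
\def\LLPO{\mathsf{LLPO}}
\def\COL{\mathsf{COL}}
\def\DNR{\mathsf{DNR}}
\def\BS{\mathsf{B}\Sigma^0_2}
\def\leqW{\mathop{\leq_{\mathrm{W}}}}
\def\last{\mathrm{last}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}[proposition]{Fact}

\title[Graph Colorings and Omniscience Principles]
{Graph Colorings, Omniscience Principles\\ and the Conjecture of Gasarch and Hirst}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine how many colors can be allowed before the compactness
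theorem for graph colorings loses its logical strength.
By $\COL(\ell,k)$ we mean the statement that a graph has a $k$--coloring
whenever all its finite subgraphs have $\ell$--colorings.
Gasarch and Hirst conjectured in 1998 that $\RCA$ proves the equivalence of this statement
with Weak K\H{o}nig's Lemma for all $k\geq\ell\geq2$, and Schmerl confirmed this for each
fixed pair of standard numbers. We prove that the conjecture is false and we locate
the point where it fails.
To this end we extend the reduction of Weak K\H{o}nig's Lemma to parallelized $\LLPO$
from paths to subtrees of bounded width, and we turn such subtrees into colorings.
For large $\ell$ we obtain that $\COL(\ell,\ell^m)$ is equivalent to the existence of
diagonally non-recursive functions with $m+1$ values.
As a consequence the conjecture holds for polynomially many colors and fails for
every provably superpolynomial bound.
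We also find a second threshold. Exponentially many colors still yield diagonally
non-recursive functions, provided that the base is fixed, but there is a model
of $\RCA+\BS$ without any such function in which $\COL(\ell,r^\ell)$ holds
for all $\ell$ and all non-standard $r$.
\end{abstract}

\maketitle

\section{Introduction}

How much of the strength of a compactness theorem survives if one only asks for
an approximate solution? We study this question for graph colorings.
A graph is called {\em locally $\ell$--colorable} if each of its finite subgraphs has
a proper coloring with $\ell$ colors, and we consider the following statement:
\begin{itemize}
\item ($\COL(\ell,k)$) Every locally $\ell$--colorable graph has a proper $k$--coloring.
\end{itemize}
Hirst \cite{Hir90} proved that $\COL(\ell,\ell)$ is equivalent to Weak K\H{o}nig's Lemma $\WKL$
over the base theory $\RCA$ of reverse mathematics. Bean \cite{Bea76} had constructed
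a computable $3$--colorable graph without any computable coloring by finitely many colors,
which suggests that additional colors do not help.
Gasarch and Hirst \cite{GH98} showed that the equivalence persists for $k=2\ell-1$,
and they conjectured that it persists for all $k$:
\begin{equation}
\tag{GH}
\RCA\vdash(\forall\ell\geq2)(\forall k\geq\ell)\;(\COL(\ell,k)\leftrightarrow\WKL).
\end{equation}
Schmerl \cite{Sch00} proved every instance in which $\ell$ and $k$ are fixed standard numbers.
His argument rests on case distinctions whose depth grows with $k$, and hence it does
not yield (GH). Dorais, Hirst and Shafer \cite[Section~5]{DHS15} took up the problem again.
They studied the statements $(\exists k)\,\COL(2,k)$ and $(\forall\ell)(\exists k)\,\COL(\ell,k)$,
and they left their strength open.

The same authors settled a related question. Let $\DNR(j)$ state that relative to every
set there is a diagonally non-recursive function with values below $j$.
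For each standard $j\geq2$ this is equivalent to $\WKL$, but they proved
that $(\exists j)\,\DNR(j)$ does not imply $\WKL$, not even in the presence of the
bounding scheme $\BS$. In order to transfer this to colorings one needs a way
to obtain colorings from diagonally non-recursive functions that does not
pass through $\WKL$ and that is uniform in $j$.

We take the idea for such a method from Brattka and Gherardi \cite{BG11}, who proved that $\WKL$
is Weihrauch equivalent to the parallelization of the lesser limited principle of omniscience $\LLPO$.
They attach to each node of a binary tree one instance of $\LLPO$, which asks which
of the two successors can safely be given up. All these questions are asked at once,
and a path is found by following the answers.
In Section~\ref{sec:narrow} we do the same with the weaker principle $\LLPO_{m+1}$,
whose parallelization corresponds to $\DNR(m+1)$. It only allows us to give up one out of $m+1$ nodes,
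and so we obtain a subtree of width $m$ instead of a path.
The main observation is that such a subtree of the tree of $\ell$--colorings already determines
a coloring with $\ell^m$ colors, although we do not know which of its nodes survive.

In Section~\ref{sec:diagonalization} we prove lower bounds, and in
Section~\ref{sec:polynomial} we combine both directions. It turns out that $\DNR(m+1)$ is
equivalent to $\COL(\ell,\ell^m)$ for all sufficiently large $\ell$.
This refutes (GH), and it shows that the bound $2\ell-1$ of Gasarch and Hirst can be replaced
by any polynomial, but by no provably superpolynomial function.

In Section~\ref{sec:runs} we introduce a still weaker substitute for a path, which yields
colorings with exponentially many colors. In Section~\ref{sec:model} we show that it can be
added to a suitable model without adding any diagonally non-recursive function, bounded or not.
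In particular, the two statements from \cite{DHS15} mentioned above are strictly weaker than
$(\exists j)\,\DNR(j)$. This also gives a second refutation of (GH), which does not use
the theorem of Dorais, Hirst and Shafer.
Altogether we obtain two thresholds:
\begin{itemize}
\item For each standard $m\geq1$, $\RCA$ proves that $\COL(\ell,\ell^m)$ implies $\WKL$ for all $\ell\geq2$.
      However, $(\exists m)(\forall\ell\geq2)\,\COL(\ell,\ell^m)$ does not imply $\WKL$.
\item For each standard $r\geq1$, $\RCA$ proves that $\COL(\ell,r^\ell)$ implies $\DNR(\ell)$ for all $\ell\geq2$.
      However, $(\exists r)(\forall\ell\geq2)\,\COL(\ell,r^\ell)$ does not imply that there is any
      diagonally non-recursive function.
\end{itemize}
Both negative results hold over $\RCA+\BS$.
In the Conclusions we mention some questions that remain open.

\section{Colorings and omniscience principles}
\label{sec:principles}

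In this section we fix our terminology and we collect the known results that we need.
We refer to \cite{Sim09} for reverse mathematics. We write $\IN$ for the numbers of the
theory or model under consideration and $\omega$ for the standard numbers, and we identify
a number $\ell$ with $\{0,...,\ell-1\}$. In $\RCA$ we freely use induction and the least number principle
for $\Sigma^0_1$ and $\Pi^0_1$ formulas, $\Sigma^0_1$ bounding and bounded $\Sigma^0_1$ comprehension.
A statement marked with $(\RCA)$ is proved in this theory, with all number variables quantified inside it.

By $\sigma\prefix\tau$ we denote the prefix relation and by $\sigma[n]$ the prefix of $\sigma$ of length $n$.
An {\em $\ell$--ary tree} is a set $T$ of finite sequences over $\ell$ that is closed under prefixes.
It is {\em infinite} if it has nodes of all lengths. A node $\sigma$ is {\em extendible} in $T$
if it has extensions in $T$ of all lengths $s\geq|\sigma|$.

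\begin{lemma}[Extendible nodes]
\label{lem:extendible}
$(\RCA)$ A finite set $L$ of nodes of length $n$ contains an extendible node if and only if
for every $s\geq n$ some member of $L$ has an extension of length $s$ in $T$.
In particular, this property is $\Pi^0_1$, and every extendible node has an extendible successor.
\end{lemma}
\begin{proof}
If each member of $L$ lacks extensions of some length, then $\Sigma^0_1$ bounding
provides one length for all of them. The other direction is clear.
\end{proof}

Graphs are given by their sets of vertices and edges. Adding isolated vertices, we can
assume that the set of vertices is $\IN$ whenever this is convenient.

\begin{definition}[Tree of colorings]\rm
For a graph $G$ and $\ell\geq1$ we denote by $T_{G,\ell}$ the $\ell$--ary tree of all $\sigma$ such that
$\sigma(u)\not=\sigma(v)$ for all adjacent $u,v<|\sigma|$.
\end{definition}

This tree is infinite if and only if $G$ is locally $\ell$--colorable.
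By $\COL_{\ell,k}$ we denote the multi-valued function that maps each locally $\ell$--colorable
graph to its proper $k$--colorings. We recall that $f$ is {\em Weihrauch reducible} to $g$,
in symbols $f\leqW g$, if there are computable $H,K$ such that $p\mapsto H\langle p,FK(p)\rangle$
realizes $f$ for every realizer $F$ of $g$. The {\em parallelization} $\widehat{g}$
solves a whole sequence of instances of $g$ at once (see \cite{BG11}).
The following principles were studied by Weihrauch \cite{Wei92}.

\begin{definition}[Omniscience principles]\rm
For $j\geq2$ we define $\LLPO_j:\In\IN^\IN\mto j$ by
\[i\in\LLPO_j(p):\iff(\forall n)\;p(jn+i)=0\]
for all $p$ with at most one non-zero entry.
\end{definition}

Thus $\LLPO_j$ selects one of $j$ options, of which at most one is ever excluded,
and $\LLPO_2$ is $\LLPO$. By $\varphi^X_e$ we denote the $e$--th partial function computable in $X$.

\begin{definition}[Diagonal non-recursiveness]\rm
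A function $g:\IN\to\IN$ is {\em diagonally non-recursive} relative to $X$ if
$g(e)\not=\varphi^X_e(e)$ whenever the latter is defined.
The statement $\DNR$ says that such a function exists for every $X$, and
$\DNR(j)$ says that for every $X$ there is one with values below $j$.
\end{definition}

It is known that $\widehat{\LLPO_j}$ is Weihrauch equivalent to the problem that belongs
to $\DNR(j)$ (see \cite{HK14,BHK17}). We need one direction of this in the following form.

\begin{lemma}[Parallel choice]
\label{lem:parallel}
$(\RCA)$ Assume $\DNR(j)$. Let $\psi(x,i)$ be a $\Sigma^0_1$ formula such that for each $x$
at most one $i<j$ satisfies $\psi(x,i)$. Then there is a function $g:\IN\to j$ with
$\neg\psi(x,g(x))$ for all $x$.
\end{lemma}
\begin{proof}
Let $X$ be the set parameter of $\psi$. Given $x$, we can compute an index $e(x)$ such that
$\varphi^X_{e(x)}(e(x))=i$ if and only if $i<j$ and $\psi(x,i)$. We compose $e$ with a function
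that is diagonally non-recursive relative to $X$ and has values below $j$.
\end{proof}

The first of the following results is due to Jockusch and Soare \cite{JS72} for $j=2$ and to
Friedberg for larger $j$ (see \cite{Joc89}, and \cite{DHS15} for the formalization).
The second is the main theorem of \cite{DHS15}.

\begin{fact}
\label{fact:DNR}
\begin{enumerate}
\item For each $j\in\omega$ with $j\geq2$, $\RCA$ proves $\DNR(j)\leftrightarrow\WKL$.
\item $\RCA+\BS+(\exists j)\,\DNR(j)$ does not prove $\WKL$.
\end{enumerate}
\end{fact}

\section{Narrow subtrees and polynomially many colors}
\label{sec:narrow}

In this section we obtain colorings from parallelized $\LLPO_{m+1}$.
We say that a tree has {\em width at most $m$} if it has at most $m$ nodes of each length.
Such subtrees are close to the constant-bound enumerations studied by Liu \cite{Liu15}.
For $m=1$ the following proof is essentially the reduction of $\WKL$ to $\widehat{\LLPO}$ from \cite{BG11}.

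\begin{proposition}[Narrow subtrees]
\label{prop:narrow}
$(\RCA)$ Let $m\geq1$ and assume $\DNR(m+1)$. Then every infinite $\ell$--ary tree $T$
has an infinite subtree of width at most $m$.
\end{proposition}
\begin{proof}
Let $x=(\sigma_0,...,\sigma_m)$ be a tuple of nodes of $T$ of some common length $n$.
We call $i\leq m$ {\em critical} for $x$ at stage $s\geq n$ if no $\sigma_{i'}$ with $i'\not=i$ has
an extension of length $s$ in $T$. Let $\psi(x,i)$ say that there is a stage with a critical index
and that $i$ is the least critical index at the first such stage.
Let $g$ be as in Lemma~\ref{lem:parallel}.

We claim that if $x$ has an extendible entry, then it has one at a position different from $g(x)$.
Otherwise $g(x)$ is the only position with an extendible entry.
Then $g(x)$ is critical at some stage by Lemma~\ref{lem:extendible}, and no other index is ever critical.
This implies $\psi(x,g(x))$, which is a contradiction.

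Now we can {\em prune} any finite set of nodes of equal length. As long as it has more than $m$ elements,
we form the tuple $x$ of its lexicographically first $m+1$ elements and we remove the one at position $g(x)$.
By the claim and $\Pi^0_1$ induction, the pruned set contains an extendible node if the original one does.
Let $L_0$ consist of the empty sequence and let $L_{n+1}$ be obtained by pruning the set of all
successors in $T$ of members of $L_n$. By Lemma~\ref{lem:extendible} and $\Pi^0_1$ induction,
each $L_n$ contains an extendible node. Hence $\bigcup_nL_n$ is a subtree as required.
\end{proof}

A narrow subtree of $T_{G,\ell}$ offers $m$ candidates for the color of each vertex.
Some candidates die out and others split, so it is not clear how to keep track of them.
It suffices to list them in lexicographic order.

\begin{proposition}[Colorings from narrow subtrees]
\label{prop:narrow-coloring}
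$(\RCA)$ If $T_{G,\ell}$ has an infinite subtree $S$ of width at most $m$, then $G$ has
a proper $\ell^m$--coloring.
\end{proposition}
\begin{proof}
For each vertex $v$ we list the nodes of $S$ of length $v+1$ in lexicographic order as
$\sigma^v_0\leq...\leq\sigma^v_{m-1}$, where we repeat the last node if necessary. We define
\[\chi(v):=(\sigma^v_0(v),...,\sigma^v_{m-1}(v)).\]
This function has at most $\ell^m$ values. Let $u<v$ be adjacent.
Since $S$ is closed under prefixes, we can define $h:m\to m$ by
\[h(i):=\min\{i'<m:\sigma^u_{i'}\prefix\sigma^v_i\}.\]
Passing to prefixes of a fixed length preserves the lexicographic order, and hence $h$ is monotone.
Thus $h$ has a fixed point: if $i$ is least with $h(i)\leq i$, then either $i=0$ or
$h(i)\geq h(i-1)\geq i$. For this $i$ we have $\sigma^u_i\prefix\sigma^v_i\in T_{G,\ell}$ and therefore
\[\sigma^u_i(u)=\sigma^v_i(u)\not=\sigma^v_i(v).\]
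Hence $\chi(u)$ and $\chi(v)$ differ in component $i$.
\end{proof}

The questions in the proof of Proposition~\ref{prop:narrow} are instances of $\LLPO_{m+1}$
that can be computed from $T$ before any answer is known, and the coloring is computed from $T$ and the answers.
Thus we obtain the following result in both settings.

\begin{theorem}[Upper bound]
\label{thm:upper}
For all $\ell\geq2$ and $m\geq1$ we have
\[\COL_{\ell,\ell^m}\leqW\widehat{\LLPO_{m+1}}.\]
Moreover, $\RCA$ proves $(\forall\ell\geq2)(\forall m\geq1)\,(\DNR(m+1)\to\COL(\ell,\ell^m))$.
\end{theorem}

\section{Diagonalization by colorings}
\label{sec:diagonalization}

In this section we show that colorings with few colors yield diagonally non-recursive functions.
The idea to let the values $\varphi_e^X(e)$ take the role of an adversary in an on-line coloring game
is due to Schmerl \cite{Sch00}, and the nesting below is reminiscent of Vishwanathan's lower bound for
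on-line coloring \cite{Vis92}. For our purposes it is essential that the depth $c$ of the nesting does not
depend on $\ell$. For $\ell,j\geq1$ we define
\[N_0(\ell,j):=1\quad\mbox{ and }\quad N_{c+1}(\ell,j):=\sum_{n=1}^j\binom{\ell}{n}N_c(n,j).\]
The binomial theorem yields
\begin{equation}
\label{eq:N}
N_1(\ell,j)\geq\binom{\ell}{j}\quad\mbox{ and }\quad N_c(\ell,j)=(c+1)^\ell-c^\ell\;\mbox{ if $\ell\leq j$}.
\end{equation}

We fix a set $X$. For each $c\in\omega$ we construct graphs $G^\ell_c$ that are computable in $X$,
uniformly in $\ell\geq1$. In the course of time some vertices of $G^\ell_c$ receive a {\em mark} $a<\ell$.
A mark is never changed, and it is decidable in $X$ whether a vertex has received a given mark by stage $t$.

\begin{definition}[Marked graphs]\rm
The graph $G^\ell_0$ consists of a single vertex, which has the mark $0$ from the start.
The graph $G^\ell_{c+1}$ contains a {\em block} for each triple $(\Lambda,e,s)$ with
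$\emptyset\not=\Lambda\In\ell$ and $e,s\in\IN$.
If $\Lambda=\{\lambda_0<...<\lambda_{n-1}\}$, then this block is a copy of $G^n_c$,
and we refer to the marks of $G^n_c$ as its {\em inner marks}. Subscripts of $\lambda$ are read modulo $n$.
\begin{enumerate}
\item A vertex of the block $(\Lambda,e,s)$ has the mark $\lambda_{b+i}$ by stage $t$ if it has
      the inner mark $b$ by stage $t$ and $\varphi^X_e(e)$ halts within $t$ steps with value $i<n$.
\item Each vertex of the block $(\Lambda,e,s)$ is joined to all those vertices of blocks
      $(\Lambda',e',s')$ with $s'<s$ that have a mark outside $\Lambda$ by stage $s$.
\end{enumerate}
There are no further edges between different blocks.
\end{definition}

\begin{lemma}[Local colorability]
\label{lem:local}
For each $c\in\omega$, $\RCA$ proves that for all $\ell\geq1$ and $t$, every finite set $V$ of vertices
of $G^\ell_c$ has a proper $\ell$--coloring that agrees with the marks received by stage $t$.
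\end{lemma}
\begin{proof}
We use external induction on $c$. The case $c=0$ is clear.
In the case of $c+1$ we can assume that $t>s$ for all blocks $(\Lambda,e,s)$ that meet $V$.
For each such block let $n=|\Lambda|$ and let $\chi$ be the first proper $n$--coloring of its part of $V$
that agrees with the inner marks received by stage $t$. Let $i$ be the value of $\varphi^X_e(e)$,
if this computation halts within $t$ steps with a value below $n$, and let $i=0$ otherwise.
We give a vertex $v$ of the block the color $\lambda_{\chi(v)+i}$.
This coloring is proper inside each block and it agrees with the marks.
An edge according to (2) joins a vertex with a color in $\Lambda$ to a vertex whose color is a mark outside $\Lambda$.
\end{proof}

\begin{lemma}[Counting colors]
\label{lem:counting}
For each $c\in\omega$, $\RCA$ proves the following. Suppose that no function with values below $j$ is
diagonally non-recursive relative to $X$. Then for all $\ell\geq1$ and $k$, every proper $k$--coloring $\chi$
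of $G^\ell_c$ takes at least $N_c(\ell,j)$ values on the marked vertices.
\end{lemma}
\begin{proof}
We use external induction on $c$. The case $c=0$ is clear, so let $\chi$ be a proper $k$--coloring of $G^\ell_{c+1}$.
For $\gamma<k$ let
\[P_\gamma:=\{a<\ell:\mbox{some vertex of color $\gamma$ receives the mark $a$}\}.\]
The finite sequence $(P_\gamma)_{\gamma<k}$ exists by bounded $\Sigma^0_1$ comprehension.
By $\Sigma^0_1$ bounding there is an $s$ such that each fact $a\in P_\gamma$ has a witness that
lies in a block $(\Lambda',e',s')$ with $s'<s$ and that is marked by stage $s$.

We fix a set $\Lambda=\{\lambda_0<...<\lambda_{n-1}\}\In\ell$ with $1\leq n\leq j$.
If a vertex of a block $(\Lambda,e,s)$ has color $\gamma$, then $P_\gamma\In\Lambda$,
since otherwise this vertex would be adjacent to a witness of the same color.

Suppose that for every $e$ the block $(\Lambda,e,s)$ contains a vertex $v$ with an inner mark $b$ such that
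$P_{\chi(v)}\not=\Lambda$. Given $e$, we can search for such $v$ and $b$, and we let $g(e)$ be the least $i<n$ with
$\lambda_{b+i}\not\in P_{\chi(v)}$. If $\varphi^X_e(e)=g(e)$, then $v$ receives the mark $\lambda_{b+g(e)}$,
which therefore belongs to $P_{\chi(v)}$. This is impossible. Hence $g$ is diagonally non-recursive
relative to $X$ with values below $j$, contrary to the assumption.

Thus there is an $e$ such that $P_{\chi(v)}=\Lambda$ for all vertices $v$ of the block $(\Lambda,e,s)$ that have
an inner mark. The induction hypothesis for this copy of $G^n_c$ shows that there are at least
$N_c(n,j)$ colors $\gamma$ with $P_\gamma=\Lambda$. All of them occur on marked vertices of $G^\ell_{c+1}$, as $\Lambda\not=\emptyset$.
Summing over $\Lambda$ we obtain $N_{c+1}(\ell,j)$ colors.
\end{proof}

The two lemmas together yield the main result of this section.

\begin{theorem}[Lower bound]
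\label{thm:lower}
For each $c\in\omega$, $\RCA$ proves that $\COL(\ell,k)$ implies $\DNR(j)$ whenever
$\ell,j\geq1$ and $k<N_c(\ell,j)$.
\end{theorem}

\begin{corollary}[Exponentially many colors]
\label{cor:exponential}
For each $r\in\omega$ with $r\geq1$, $\RCA$ proves
\[(\forall\ell\geq2)\;(\COL(\ell,r^\ell)\to\DNR(\ell)).\]
\end{corollary}
\begin{proof}
For $c:=r^2$ and $\ell\geq2$ we obtain
$N_c(\ell,\ell)\geq\ell c^{\ell-1}=\ell r^{2\ell-2}>r^\ell$ from (\ref{eq:N}).
\end{proof}

For standard $\ell$ this corollary and Fact~\ref{fact:DNR} give back Schmerl's theorem.

\section{The conjecture of Gasarch and Hirst}
\label{sec:polynomial}

Now we combine the upper and the lower bound. They match exactly as far as the exponent is concerned.

\begin{theorem}[Colorings and omniscience]
\label{thm:equivalence}
$(\RCA)$ Let $m\geq1$ and $\ell>(m+1)^{m+1}$. Then the following are equivalent:
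\begin{enumerate}
\item $\DNR(m+1)$,
\item for all $n$, every infinite $n$--ary tree has an infinite subtree of width at most $m$,
\item $(\forall n\geq2)\,\COL(n,n^m)$,
\item $\COL(\ell,\ell^m)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions~\ref{prop:narrow} and \ref{prop:narrow-coloring} show that (1) implies (2) and that
(2) implies (3), and (4) is a special case of (3). By (\ref{eq:N}) we have
\[N_1(\ell,m+1)\geq\binom{\ell}{m+1}\geq\left(\frac{\ell}{m+1}\right)^{m+1}>\ell^m.\]
Hence (4) implies (1) by Theorem~\ref{thm:lower} for $c=1$.
\end{proof}

This allows us to say how much of (GH) is true.

\begin{theorem}[Polynomial threshold]
\label{thm:polynomial}
\begin{enumerate}
\item For each $m\in\omega$ with $m\geq1$, $\RCA$ proves
      $(\forall\ell\geq2)\,(\COL(\ell,\ell^m)\leftrightarrow\WKL)$.
\item $\RCA$ proves that $(\exists m)(\forall\ell\geq2)\,\COL(\ell,\ell^m)$ is equivalent to
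      $(\exists j)\,\DNR(j)$. Hence this statement does not imply $\WKL$ over $\RCA+\BS$.
\item Let $f$ be a primitive recursive function such that $\RCA+\BS$ proves
      $(\forall m)(\exists\ell\geq2)\;f(\ell)\geq\ell^m$. Then $\RCA+\BS$ does not prove
      \[(\forall\ell\geq2)\;(\COL(\ell,f(\ell))\to\WKL).\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\WKL$ implies $\DNR(2)$ and hence $\COL(\ell,\ell)$ by Theorem~\ref{thm:upper}.
For the other direction let $j:=(m+1)^{m+1}$, which is a standard number, and assume $\COL(\ell,\ell^m)$.
If $\ell>j$, then $\DNR(m+1)$ follows from Theorem~\ref{thm:equivalence}.
If $\ell\leq j$, then $\DNR(\ell)$ follows from Corollary~\ref{cor:exponential}, since $\ell^m\leq(2^m)^\ell$.
In both cases we obtain $\DNR(j)$, and hence $\WKL$ by Fact~\ref{fact:DNR}.

(2) Both $\COL(2,1)$ and $\DNR(j)$ for $j\leq1$ are refutable. Thus the equivalence follows from
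Theorem~\ref{thm:equivalence}, and the second claim follows from Fact~\ref{fact:DNR}.

(3) By (2) there is a model of $\RCA+\BS+\neg\WKL$ with a number $m$ such that $\COL(\ell,\ell^m)$ holds for
all $\ell\geq2$. It contains an $\ell\geq2$ with $f(\ell)\geq\ell^m$, and $\COL(\ell,f(\ell))$ holds for this $\ell$.
\end{proof}

Part (3) applies, for instance, to $f(\ell)=2^\ell$ and to $f(\ell)=\ell^{\lceil\log_2\ell\rceil}$.

\begin{corollary}[Conjecture of Gasarch and Hirst]
\label{cor:GH}
The conjecture {\rm(GH)} is false, and it remains false if $\RCA$ is replaced by $\RCA+\BS$.
\end{corollary}

\section{Runs and exponentially many colors}
\label{sec:runs}

One might expect that colorings with an unspecified number of colors are equivalent
to $(\exists j)\,\DNR(j)$. In order to see that they are weaker, we introduce in this section
a second substitute for a path. It consists of guesses, each of which is binding until a guess of
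higher priority is made.

\begin{definition}[Runs]\rm
Let $T$ be an $\ell$--ary tree and $r\geq1$. An {\em $r$--run} through $T$ is a finite or infinite sequence
of entries $(i_t,\tau_t)$, where $i_t<r$ is called the {\em level} of the entry and $\tau_t\in T$ has length $t+1$,
such that for all $s<t$
\[(\forall u)(s<u\leq t\to i_s\leq i_u)\;\TO\;\tau_s\prefix\tau_t.\]
\end{definition}

The least level that occurs infinitely often in an infinite run determines a path.
However, $\RCA+\BS$ does not guarantee that there is such a least level. For a coloring we do not need it.

\begin{proposition}[Colorings from runs]
\label{prop:run-coloring}
$(\RCA)$ If there is an infinite $r$--run through $T_{G,\ell}$, then $G$ has a proper $(r+1)^\ell$--coloring.
\end{proposition}
\begin{proof}
For a vertex $v$ and $i<r$ let $\rho^v_i:=\tau_s$, where $s<v$ is maximal with $i_s\leq i$.
If there is no such $s$, then $\rho^v_i$ is the empty sequence.
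All entries strictly between $s$ and $v$ have a level above $i$, and hence
$\rho^v_0\prefix\rho^v_1\prefix...\prefix\rho^v_{r-1}$. We define
\[C_i(v):=\{\rho^v_i(w):w<|\rho^v_i|\mbox{ and $w$ is adjacent to $v$}\}\]
and $\chi(v):=(C_0(v),...,C_{r-1}(v))$. This is an increasing chain of subsets of $\ell$,
and there are $(r+1)^\ell$ such chains.

Let $u<v$ be adjacent. Let $i$ be the least level among the entries with positions in $[u,v)$,
and let $t$ be the last of these positions with $i_t=i$. Then $\rho^v_i=\tau_t$ and $|\tau_t|>u$,
so $a:=\tau_t(u)$ belongs to $C_i(v)$.
Moreover, $\rho^u_i\prefix\tau_t$. Indeed, if $\rho^u_i=\tau_s$, then $i_s\leq i$, and all entries with
positions in $(s,t]$ have level at least $i$.
If $a$ belonged to $C_i(u)$, then $u$ would have a neighbor $w$ with
$\tau_t(w)=\rho^u_i(w)=a=\tau_t(u)$, which contradicts $\tau_t\in T_{G,\ell}$.
Hence $C_i(u)\not=C_i(v)$.
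\end{proof}

The advantage of runs is that wrong guesses can be withdrawn. For a finite run $x$ we denote by
$\last(x)$ the node in its last entry, or the empty sequence if $x$ is empty.
We call $x$ {\em $i$--closed} if it is empty or its last entry has level at most $i$,
and we call it {\em $i$--safe} if in addition $\last(x)$ is extendible in $T$.
We write $x\prefix_iz$ if $z$ is a finite run that is obtained from $x$ by appending
entries of levels above $i$, possibly none.

\begin{lemma}[Repair]
\label{lem:repair}
$(\RCA)$ Let $i<r$, let $x$ be an $i$--closed $r$--run and let $x\prefix_iz$.
If $\tau\in T$ has length $|z|+1$ and $\last(x)\prefix\tau$, then appending $(i,\tau)$ to $z$ yields an $i$--closed $r$--run.
\end{lemma}
\begin{proof}
Let $s<|z|$ be such that $i_s$ is at most the level of all later entries, including the new one.
Then $i_s\leq i$, and hence $s<|x|$. Since $x$ is a run, we obtain $\tau_s\prefix\last(x)\prefix\tau$.
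\end{proof}

Next we show that any finite number of $\Sigma^0_1$ questions about a run can be decided at the cost of a single level.
The counting argument is familiar from the Low Basis Theorem \cite{JS72}.

\begin{lemma}[Deciding finitely many questions]
\label{lem:decide}
$(\RCA)$ Let $\theta(e,z)$ be a $\Sigma^0_1$ formula that is preserved when the finite sequence $z$ is extended.
Let $i<r$, let $x$ be an $i$--safe $r$--run through $T$ and let $b\in\IN$.
Then there are an $i$--safe $r$--run $y$ and a finite set $E\In b$ such that
\begin{enumerate}
\item $|y|\geq b$, and $y$ is obtained from $x$ by appending entries of levels at least $i$,
\item $\theta(e,y)$ for all $e\in E$,
\item $\neg\theta(e,z)$ for all $e\in b\setminus E$ and all $z$ with $y\prefix_iz$.
\end{enumerate}
\end{lemma}
\begin{proof}
We describe a procedure that depends on a node $\nu\in T$ with $\last(x)\prefix\nu$ and that works as long as $\nu$ is long enough.
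Let $y_0$ be obtained from $x$ by appending the entries $(i,\nu[t+1])$ for $|x|\leq t<b$, and let $E_0:=\emptyset$.
Given $y_n$ and $E_n$, we search for the least code of a triple $(z,e,w)$ such that $y_n\prefix_iz$,
$e\in b\setminus E_n$ and $w$ witnesses $\theta(e,z)$. If there is one, then $y_{n+1}$ is obtained from $z$
by appending $(i,\nu[|z|+1])$, and $E_{n+1}:=E_n\cup\{e\}$.
By Lemma~\ref{lem:repair} each $y_n$ is an $i$--closed run with $\last(y_n)\prefix\nu$, and $(y_n,E_n)$ satisfies (1) and (2).

We say that $\nu$ {\em completes $n$ rounds} if the first $n$ searches succeed with codes below $|\nu|$ and $|y_n|\leq|\nu|$.
This is decidable, and it is inherited, with the same $y_n$ and $E_n$, by the extensions of $\nu$ in $T$.
Let $U_n$ be the tree of those nodes of $T$ that are comparable with $\last(x)$ and that do not complete $n$ rounds.
The tree $U_0$ is finite. No node completes $b+1$ rounds and $\last(x)$ is extendible, so $U_{b+1}$ is infinite.
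By the least number principle for $\Pi^0_1$ formulas there is an $n$ such that $U_n$ is finite and $U_{n+1}$ is infinite.

By Lemma~\ref{lem:extendible} there is a node $\nu$ that is extendible in $U_{n+1}$ and longer than all nodes of $U_n$.
It completes $n$ rounds, and we let $y$ and $E$ be the resulting $y_n$ and $E_n$.
Then $y$ is $i$--safe, since $\last(y)\prefix\nu$.
If (3) failed, then the next search would succeed, and all sufficiently long extensions of $\nu$ in $T$ would complete $n+1$ rounds.
This is impossible, since $\nu$ is extendible in $U_{n+1}$.
\end{proof}

\section{A model without diagonally non-recursive functions}
\label{sec:model}

In this section we add runs to a non-standard model. As in \cite{CSY14} and \cite{DHS15},
we treat a whole initial segment of requirements in each step and we let the steps range over a $\Sigma_2$ cut.
We use the following well-known starting point (see \cite{CSY14}).

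\begin{fact}
\label{fact:model}
There is a countable non-standard first-order model $M$ of $\mathsf{I}\Sigma_1+\mathsf{B}\Sigma_2$ and a function
$a:\omega\to M$ with unbounded range whose graph is $\Sigma_2$--definable in $M$ with parameters.
\end{fact}

We fix such $M$ and $a$. For $A\In M$ we denote by $M[A]$ the second-order structure whose sets are those that are
$\Delta^0_1$--definable in $(M,A)$. If $(M,A)$ satisfies $\Sigma^0_1$ induction and $\BS$, then $M[A]$ is a model of $\RCA+\BS$
(see \cite[Section~IX.1]{Sim09}). We call $A$ {\em good} if this is the case and no function of $M[A]$ is
diagonally non-recursive relative to the empty set.
The empty set is good, since a total function $\varphi_e$ agrees with the diagonal at $e$.

\begin{proposition}[Adding a run]
\label{prop:extension}
Let $A$ be good, let $T$ be an infinite $\ell$--ary tree of $M[A]$, and let $r\in M\setminus\omega$.
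Then there is an infinite $r$--run $Y$ through $T$ such that $A\oplus Y$ is good.
\end{proposition}
\begin{proof}
In $M[A]$ let $(W_e)_{e\in M}$ be the usual numbering of the $\Sigma^0_1(A)$ sets of finite sequences,
and let $\theta(e,z)$ say that some prefix of $z$ belongs to $W_e$.

We define $i$--safe $r$--runs $x_i$ by external recursion on $i\in\omega$, starting with the empty run $x_0$.
Since $r$ is non-standard, we can apply Lemma~\ref{lem:decide} to $x_i$ and $b=a(i)$.
We take the least code of a triple $(y,E,s)$ such that $y$ and $E$ are as in that lemma and $s$ bounds witnesses for
the statements in (2). This is a $\Pi^0_1(A)$ property of the triple, so the least code exists.
We set $x_{i+1}:=y$ and $E_i:=E$. The run $x_{i+1}$ is $i$--safe and hence $(i+1)$--safe.

Let $Y$ be the union of all $x_i$. Since $a$ is unbounded, $Y$ is defined on all of $M$, its prefixes are coded in $M$,
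and it is an $r$--run. All entries of $Y$ beyond $x_{i+1}$ have levels above $i$.
Hence the set $J:=\{e\in M:(\exists n)\;\theta(e,Y[n])\}$ satisfies
\begin{equation}
\label{eq:J}
J\cap a(i)=E_i\quad\mbox{ for all $i\in\omega$}.
\end{equation}
Since the prefixes of $Y$ are coded, the normal form theorem applies: every $\Sigma^0_1(A\oplus Y)$ formula
with free variables $\bar u$ is equivalent to $h(\bar u)\in J$ for some function $h$ that is primitive recursive in $M$.
Thus (\ref{eq:J}) yields bounded $\Sigma^0_1$ comprehension and hence $\Sigma^0_1$ induction in $(M,A\oplus Y)$.

Next we verify $\BS$. The step from $(i,x_i,a(i))$ to $(x_{i+1},E_i)$ is $\Sigma^0_2(A)$--definable,
since being the least solution of a $\Pi^0_1(A)$ condition is a conjunction of a $\Pi^0_1(A)$ and a $\Sigma^0_1(A)$ condition.
Consider the statement that there is a coded sequence of $i+1$ such steps, starting with the empty run, whose last step produces $E$.
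By $\BS$ in $M[A]$ this is a $\Sigma^0_2(A)$ statement about $i$ and $E$.
It holds exactly if $i\in\omega$ and $E=E_i$, since $a(i)$ is undefined for non-standard $i$.
By (\ref{eq:J}) it follows that $M\setminus J$ is $\Sigma^0_2(A)$--definable.
Every $\Sigma^0_2(A\oplus Y)$ formula is equivalent to one of the form $(\exists w)\;h(w,\bar u)\not\in J$,
and hence to a $\Sigma^0_2(A)$ formula. Thus $\BS$ carries over to $(M,A\oplus Y)$.

Finally, suppose that a function $g$ of $M[A\oplus Y]$ is diagonally non-recursive.
We choose $h$ such that $g(n)=v$ if and only if $h(n,v)\in J$, and we choose $e\in M$ such that
\[W_e=\{z:(\exists n,v)\;(z\in W_{h(n,v)}\mbox{ and }\varphi_n(n)=v)\}.\]
Then $e\not\in J$. We fix $i\in\omega$ with $e<a(i)$, so that $e\not\in E_i$.
In $M[A]$ we define a function $g'$ as follows. Given $n$, we search for $v$ and $z$ with
$x_{i+1}\prefix_iz$ and $\theta(h(n,v),z)$, and we let $g'(n)$ be the first $v$ that is found.
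The search succeeds, since we can take $v=g(n)$ and a sufficiently long prefix of $Y$.
If $g'(n)=\varphi_n(n)$, then the corresponding $z$ satisfies $\theta(e,z)$, which contradicts
property (3) of Lemma~\ref{lem:decide}. Hence $g'$ is diagonally non-recursive, which is impossible since $A$ is good.
\end{proof}

By iteration we obtain our second threshold. It shows that the base in Corollary~\ref{cor:exponential} has to be standard.

\begin{theorem}[Exponential threshold]
\label{thm:exponential}
There is a non-standard model of $\RCA+\BS$ that contains no diagonally non-recursive function and in which
$\COL(\ell,r^\ell)$ holds for all $\ell\geq2$ and all non-standard $r$.
\end{theorem}
\begin{proof}
Starting with $A_0=\emptyset$, we apply Proposition~\ref{prop:extension} repeatedly and we obtain good sets
$A_{n+1}=A_n\oplus Y_n$ for $n\in\omega$. Since all structures $M[A_n]$ are countable, we can arrange
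that every pair of an infinite tree of some $M[A_n]$ and a non-standard number is treated in some step.
The union of the increasing chain of the $M[A_n]$ is a model of $\RCA+\BS$, because finitely many set parameters
always belong to a single $M[A_n]$. It contains no diagonally non-recursive function.
If $G$ is a locally $\ell$--colorable graph of this model and $r$ is non-standard, then the model contains an infinite
$(r-1)$--run through $T_{G,\ell}$. Hence $G$ has a proper $r^\ell$--coloring by Proposition~\ref{prop:run-coloring}.
\end{proof}

For standard $\ell\geq2$ and non-standard $k$ there is a non-standard $r$ with $r^\ell\leq k$.
Together with Corollary~\ref{cor:exponential} this shows that, for standard $\ell\geq2$, the statement $\COL(\ell,k)$ holds in our model
exactly if $k$ is non-standard. Thus Schmerl's theorem is optimal, even for bipartite graphs.
With Theorem~\ref{thm:upper} we also obtain the following corollary.

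\begin{corollary}[Unspecified number of colors]
\label{cor:unspecified}
The statements
\[(\exists k)\,\COL(2,k)\quad\mbox{ and }\quad(\forall\ell\geq2)(\exists k)\,\COL(\ell,k)\]
follow from $(\exists j)\,\DNR(j)$ over $\RCA$. Over $\RCA+\BS$ they do not imply $\DNR$, and hence
they imply neither $(\exists j)\,\DNR(j)$ nor $\WKL$.
\end{corollary}

\section{Conclusions}

We have refuted the conjecture of Gasarch and Hirst and we have described what takes its place.
Coloring a locally $\ell$--colorable graph has the full strength of Weak K\H{o}nig's Lemma as long as the number of colors
is bounded by a fixed polynomial in $\ell$, and it yields diagonally non-recursive functions as long as this number
is bounded by a fixed exponential function. Neither implication survives if the exponent or the base, respectively,
is allowed to be arbitrary.
The first threshold comes from the hierarchy of parallelized omniscience principles, in which $\widehat{\LLPO_{m+1}}$
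corresponds to subtrees of width $m$ and to colorings with $\ell^m$ colors.
The uniformity of this correspondence is what makes it available for non-standard $m$.

Some questions are not answered by our results. Dorais, Hirst and Shafer \cite{DHS15} asked whether,
over $\RCA+\BS$, a bound on the number of colors that depends on the graph can always be replaced by one that only depends on $\ell$.
We have not settled this. We also do not know whether the two statements of Corollary~\ref{cor:unspecified} are equivalent,
or whether they imply that for some $r$ every infinite binary tree has an infinite $r$--run.

\end{document}
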